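\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{exe}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\e}{\varepsilon}

\title{Contradictory predictions between groups of agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_{(1)}\le\dots\le X_{(n)}$ be the ordered conditional probabilities of an event $A$ with respect to $n$ arbitrary $\sigma$-fields. For all positive integers $k,l$ with $k+l\le n$ and all $\delta\in(0,1)$, we find in closed form the largest possible value of
$$\PP\big(X_{(n+1-k)}-X_{(l)}\ge\delta\big).$$
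The case $k=l=1$ is the inequality of Cichomski and Os\k{e}kowski. We also solve the problem for every prescribed value of $\PP(A)$. Finally, we bound the probability of an arbitrary increasing property of the graph of contradictory pairs. This last bound is sharp for $\delta>\frac12$ and $\delta\ge1-\frac2n$, and for all $\delta>\frac12$ for two classes of properties. The proofs combine Bellman functions with symmetrization.
\end{abstract}

\section{Introduction}

A random vector $X=(X_1,\dots,X_n)$ is called coherent \cite{DDM} if
$$X_j=\PP(A|\mathcal G_j),\qquad j=1,\dots,n,$$
for some event $A$ and some $\sigma$-fields $\mathcal G_1,\dots,\mathcal G_n$. We then write $X\in\CC$; the underlying probability space is allowed to vary. One thinks of $X_j$ as the opinion of the $j$-th expert, who shares the prior $\PP$ with the others and has access to the information $\mathcal G_j$.

Such vectors are studied in connection with the combination of forecasts \cite{DDM}, with Bayesian persuasion \cite{AB,ABS}, and with sharp bounds on disagreement \cite{BPal,BPit,EJP,CP,Kr}. This paper belongs to the third group. Its starting point is the following theorem, due to K.~Burdzy and S.~Pal \cite{BPal} for $n=2$ and to S.~Cichomski and A.~Os\k{e}kowski \cite{CO} in general.

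\begin{thm}\label{old}
If $n\ge2$ and $\delta\in(\frac12,1]$, then
\begin{equation}\label{eq-old}
\sup_{X\in\CC}\PP\Big(\max_{i<j}|X_i-X_j|\ge\delta\Big)=\frac{n(1-\delta)}{2-\delta}\wedge1.
\end{equation}
\end{thm}

A single dissenting expert is enough to trigger the event in \eqref{eq-old}, and for fixed $\delta<1$ the bound equals $1$ in all large panels. It is therefore natural to ask how often two \emph{groups} of experts can contradict each other. Let $X_{(1)}\le\dots\le X_{(n)}$ be the order statistics of $X$. For positive integers $k,l$ with $k+l\le n$, put
$$E_{k,l}=\big\{X_{(n+1-k)}-X_{(l)}\ge\delta\big\}.$$
On this event, each of some $k$ opinions exceeds each of some $l$ others by at least $\delta$. For $\delta=1$ the event is null, so from now on we assume $\delta\in(0,1)$ and write
$$\e=1-\delta.$$
Passing from $(X,A)$ to $(1-X,A^c)$ exchanges $k$ and $l$. Hence our main result covers the difference of any two order statistics.

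\begin{thm}\label{main}
Let $k\ge l\ge1$ and $n\ge k+l$. If $\delta>\frac12$, then
\begin{equation}\label{eq-main}
\max_{X\in\CC}\PP(E_{k,l})=\frac{n\e}{k+l\e-\delta\Delta}\wedge1,
\end{equation}
where, with $\sigma=(n-k-l)\e/(k\delta)$,
$$\Delta=\begin{cases}
\dfrac{k-l}{1+\sigma}&\text{if }\ \e\sigma(k-l)\le l(1+\sigma),\\[3ex]
\dfrac{k^2}{\big(\sqrt{k(1+\sigma\delta)+l\sigma\e}+\sqrt{l\sigma\e}\,\big)^2}&\text{otherwise.}
\end{cases}$$
If $\delta\le\frac12$, then the maximum equals $1$.
\end{thm}

For $k=l$ we have $\Delta=0$ and the bound is $\frac{n(1-\delta)}{k(2-\delta)}\wedge1$; in particular, $k=l=1$ gives \eqref{eq-old}. For unequal groups the dependence on $n$ is no longer linear.

We deduce Theorem \ref{main} from a description of the joint behavior of $A$ and $E_{k,l}$. Put $\tau_{k,l}=1+\e$ if $\delta>\frac12$. If $\delta\le\frac12$, let $\tau_{k,l}\in(0,2\delta)$ be the unique positive root of
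\begin{equation}\label{tau}
\Big(1+\frac{2l\e}{k}\Big)\delta\tau+\frac{1-2\delta}{4}(\tau-\delta)_+^2=2\delta^2.
\end{equation}

\begin{thm}\label{prior}
Let $k,l\ge1$, $n\ge k+l$ and $\delta\in(0,1)$. Given $p\in[0,1]$, $\alpha\in[0,p]$ and $\beta\in[0,1-p]$, set
$$u=\frac{np-(k+l)\alpha}{k},\qquad v=\frac{n(1-p)-(k+l)\beta}{l}.$$
A coherent vector with $\PP(A)=p$, $\PP(E_{k,l}\cap A)\ge\alpha$ and $\PP(E_{k,l}\cap A^c)\ge\beta$ exists if and only if
\begin{align}
\tau(\alpha+\beta)&\le\alpha+\frac{\e\tau}{\delta}\,u+\frac{(\tau-\delta)_+^2}{4\delta}\,v
&&\text{for all }\tau\in[0,\tau_{k,l}],\label{c1}\\
\tau(\alpha+\beta)&\le\beta+\frac{\e\tau}{\delta}\,v+\frac{(\tau-\delta)_+^2}{4\delta}\,u
&&\text{for all }\tau\in[0,\tau_{l,k}].\label{c2}
\end{align}
\end{thm}

Thus the sharp bound for $\PP(E_{k,l})$ under the prior $p$ is the largest $\alpha+\beta$ allowed by \eqref{c1} and \eqref{c2}. The case $n=2$ of this question was posed in \cite[Section 5]{BPit}. Once the prior is fixed, thresholds $\delta\le\frac12$ become nontrivial. For instance, for such $\delta$ and $n=k+l$, the event $E_{k,l}$ can have probability one precisely when $\tau_{k,l}\le p\le1-\tau_{l,k}$.

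Our last result concerns general patterns of disagreement. Let $\delta>\frac12$ and let $\Gamma$ be the \emph{contradiction graph} on $\{1,\dots,n\}$, in which $i$ and $j$ are adjacent if $|X_i-X_j|\ge\delta$. It is bipartite, since every edge joins an opinion in $[0,\e]$ to an opinion in $[\delta,1]$. Let $\HH$ be a nonempty family of bipartite graphs, each having between $2$ and $n$ vertices and no isolated vertex. Denote by $E_\HH$ the event that $\Gamma$ contains a (not necessarily induced) copy of a member of $\HH$. Every nontrivial property of $\Gamma$ which is invariant under relabeling and preserved by adding edges has this form.

For a sequence $\pi=((k_1,l_1),\dots,(k_q,l_q))$ of pairs of positive integers, take disjoint sets $K_b$, $L_b$ of sizes $k_b$, $l_b$. Let $G_\pi$ be the graph on their union whose edges join all of $L_a$ to all of $K_b$ whenever $a\le b$. Let $\Pi$ be the finite set of those $\pi$ for which $k_1/l_1>\dots>k_q/l_q$ and some spanning subgraph of $G_\pi$ is a copy of a member of $\HH$. Define
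\begin{equation}\label{psi}
\psi_M(k,l)=lM\wedge\min_{0<x\le\e}\Big(\frac lx+k\,\frac{1-(\e-x)M}{\delta+x}\Big),\qquad
\Lambda=\max_{M\ge1}\,\min_{\pi\in\Pi}\,\sum_b\psi_M(k_b,l_b).
\end{equation}
The minimum over $x$ is evaluated in \eqref{chi} below.

\begin{thm}\label{graph}
If $\delta>\frac12$, then $\PP(E_\HH)\le\frac n\Lambda\wedge1$ for every $X\in\CC$. Equality is attained in each of the following cases:
\begin{itemize}
\item[(a)] all members of $\HH$ are complete bipartite graphs;
\item[(b)] $(d+1)\e\le2$, where $d$ is the largest vertex degree occurring in $\HH$.
\end{itemize}
\end{thm}

Since $d\le n-1$, condition (b) holds for \emph{every} $\HH$ when $\e\le2/n$. This includes the whole range $\e<1/(n-1)$ in which the bound \eqref{eq-old} is smaller than $1$. If $d\le3$, then (b) holds for all $\delta>\frac12$. Outside (a) and (b) the bound need not be sharp (see Example \ref{ex3}), and we do not determine the best constant there.

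Let us describe the method and its sources. The upper bounds use the easy half of the duality for coherent distributions; see \cite[Proposition 1]{ABS} and \cite{Kr}. The work lies in finding the optimal dual functions. We obtain them from weighted versions of the Bellman recurrence in \cite[Section 3]{CO}. The extremal examples use the random relabeling of experts from \cite{AB}. Section 2 contains the reductions and the proofs of Theorems \ref{prior} and \ref{main}, and Section 3 is devoted to Theorem \ref{graph}. The special functions needed in both sections are constructed in Section 4.

\section{Reductions and the bounds for order statistics}

We call $\omega=\mathbf 1_A$ the \emph{state}. If $f_0,f_1$ are bounded Borel functions on $[0,1]$ such that $zf_1(z)+(1-z)f_0(z)=c$ for all $z$, then conditioning the $i$-th term on $\mathcal G_i$ gives
\begin{equation}\label{dual}
\EE\sum_{i=1}^nf_\omega(X_i)=nc.
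\end{equation}

To describe examples, we use the following bookkeeping. A \emph{scheme} consists of finitely many \emph{rows} and two finitely supported nonnegative measures $\lambda_0,\lambda_1$ on $[0,1]$, called \emph{reserves}. Each row has a nonnegative weight, a state in $\{0,1\}$ and a list of at most $n$ numbers from $[0,1]$. Let $w_\omega$ be the total weight of the rows in state $\omega$, and define a measure $N_\omega$ by
$$N_\omega(\{z\})=\lambda_\omega(\{z\})+\sum_{\text{rows in state }\omega}(\text{weight})\cdot(\text{number of copies of $z$ in the list}).$$
We write $|N_\omega|$ for its total mass. A scheme is \emph{balanced} if
$$(1-z)N_1(\{z\})=zN_0(\{z\})\qquad\text{for all }z\in[0,1].$$
Nonnegative linear combinations of balanced schemes are balanced. So is the \emph{mirror image} of a balanced scheme, obtained by exchanging the states and replacing each $z$ by $1-z$.

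\begin{lemma}\label{real}
Let $p_1=p$ and $p_0=1-p$. Suppose that a balanced scheme satisfies $w_\omega\le p_\omega$ and $|N_\omega|\le np_\omega$ for $\omega=0,1$. Then there are a coherent vector with $\PP(A)=p$ and disjoint events, one for each row, with probabilities equal to the weights. On the event of a row in state $\omega$ we have $\mathbf 1_A=\omega$, the list of the row appears among the opinions, and all the other opinions belong to $\operatorname{supp}\lambda_\omega\cup\{\omega\}$.
\end{lemma}

\begin{proof}
For $\omega=0,1$, add a row in state $\omega$ with an empty list and weight $p_\omega-w_\omega$, and add to $\lambda_\omega$ the mass $np_\omega-|N_\omega|$ at the point $\omega$. The scheme stays balanced, and now $|\lambda_\omega|$ is the weighted number of vacant places in the rows in state $\omega$. Draw a row according to the weights and let $A$ be the event that its state is $1$. Extend its list to length $n$ by independent samples from the normalized reserve of its state, and permute the result uniformly at random. The vector $X$ so obtained satisfies $\PP(X_i=z,\,\mathbf 1_A=\omega)=N_\omega(\{z\})/n$. By the balance condition, $X_i=\PP(A|X_i)$.
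\end{proof}

The upper bounds of this section rest on the next statement, which will be proved in Section 4.

\begin{lemma}\label{bell1}
Let $\tau\in[0,\tau_{k,l}]$ and $a=(\tau-\delta)_+/2$. There are bounded Borel functions $f_0,f_1$ on $[0,1]$ such that
\begin{itemize}
\item[(i)] $zf_1(z)+(1-z)f_0(z)=0$ for all $z$;
\item[(ii)] $f_1\ge-d_1$ and $f_0\ge-d_0$, where $d_1=\e\tau/(k\delta)$ and $d_0=a^2/(l\delta)$;
\item[(iii)] $lf_\omega(z)+kf_\omega(z')\ge\tau-\omega$ whenever $z'-z\ge\delta$ and $\omega\in\{0,1\}$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{prior}]
Write $m=k+l$.

\smallskip
\emph{Necessity.} By (ii), the variable $Z=\sum_i(f_\omega(X_i)+d_\omega)$ has nonnegative terms. On $E_{k,l}$, let $z$ minimize $f_\omega$ among the $l$ lowest opinions, and let $z'$ minimize it among the $k$ highest. Then (iii) yields $Z\ge\tau-\omega+md_\omega$ on this event. Together with $Z\ge0$ and \eqref{dual}, this gives
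$$npd_1+n(1-p)d_0=\EE Z\ge\alpha(\tau-1+md_1)+\beta(\tau+md_0),$$
which is \eqref{c1}. The same argument for $(1-X,A^c)$, with $k$ and $l$ exchanged, gives \eqref{c2}.

\smallskip
\emph{Two balanced schemes.} Let $[\omega;z,z']$ denote the row in state $\omega$ whose list has $l$ copies of $z$ and $k$ copies of $z'$. All the rows below satisfy $z'-z\ge\delta$.

For $x\in[0,\e]$, the scheme $S(x)$ has the rows $[1;x,x+\delta]$ and $[0;x,x+\delta]$, with the respective weights
$$\gamma(x)=(w_1,w_0)=\frac x\delta\,(\delta+x,\ \e-x).$$
Its reserve $\lambda_0$ is the mass $l$ at $x$, and $\lambda_1=0$. The balance at $x+\delta$ is clear. At $x$, the mass of $N_1$ is $lx(\delta+x)/\delta$ and that of $N_0+N_1$ is $l(\delta+x)/\delta$. Hence $S(x)$ is balanced.

The scheme $T$ is defined only for $\delta\le\frac12$. Put $\tau=\tau_{k,l}$, $a=(\tau-\delta)_+/2<\delta$ and $\theta=(1-2\delta)/(2\delta)$. Take the rows
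$$[1;\delta,2\delta],\quad[0;0,\delta],\quad[0;a,2\delta]\qquad\text{with weights}\qquad1,\quad\frac{l\e}{k\delta},\quad\theta,$$
together with the two rows of $\theta S(a)$, and no reserves. The entries $0$, $\delta$ and $2\delta$ of the first three rows are balanced among themselves, while the entries $a$ of the third row replace the reserve of $\theta S(a)$. So $T$ is balanced. By \eqref{tau}, its weights satisfy
$$\tau(w_1+w_0)-w_1=\tau\Big(1+\theta+\frac{l\e}{k\delta}\Big)+\frac{\theta a^2}{\delta}-1=0,$$
so $(w_1,w_0)$ is a positive multiple of $(\tau_{k,l},1-\tau_{k,l})$.

Let $S'(x)$ and $T'$ be the mirror images of the schemes $S(x)$ and $T$ built with $k$ and $l$ exchanged. The weight vector $\gamma^*(x)$ of $S'(x)$ is $\gamma(x)$ with its coordinates swapped, and the reserves of $S'(x)$ satisfy $|\lambda_1|=k$, $\lambda_0=0$.

\smallskip
\emph{Sufficiency.} Let $C$ be the convex cone spanned by the weight vectors of $T$ and $T'$ if $\delta\le\frac12$, and let $C=\{0\}$ otherwise. The set
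$$\KK=v\operatorname{conv}\gamma([0,\e])+u\operatorname{conv}\gamma^*([0,\e])+C$$
is closed, convex and contains the origin. Since $u,v\ge0$, each of its points is the weight vector of a combination of the above schemes with $|\lambda_1|=ku$ and $|\lambda_0|=lv$. If $(\alpha,\beta)\in\KK$, then the corresponding scheme has $|N_1|=m\alpha+ku=np$ and $|N_0|=m\beta+lv=n(1-p)$, and Lemma \ref{real} produces the required vector.

Suppose that \eqref{c1} and \eqref{c2} hold, but $(\alpha,\beta)\notin\KK$. Then there is a functional $\ell(w_1,w_0)=c_1w_1+c_0w_0$ with $\ell(\alpha,\beta)>\sup_\KK\ell\ge0$. By symmetry we may assume $c_0\ge c_1$, and then $c_0>0$. There are two cases.

If $c_0\le\tau_{k,l}(c_0-c_1)$, we normalize so that $(c_1,c_0)=(\tau-1,\tau)$ with $\tau\in(0,\tau_{k,l}]$. For $a=(\tau-\delta)_+/2\le\e$, condition \eqref{c1} gives
$$\ell(\alpha,\beta)\le\frac{a^2}{\delta}v+\frac{\e\tau}{\delta}u=\ell\big(v\gamma(a)+u\gamma^*(\e)\big),$$
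a contradiction.

If $c_0>\tau_{k,l}(c_0-c_1)$, then $\ell(\tau_{k,l},1-\tau_{k,l})>0$. As $\ell$ is bounded above on $C$, we must have $\delta>\frac12$. Then $\e c_0/(1+\e)<c_1\le c_0$, so $(c_1,c_0)$ is a nonnegative combination of $(\e,1+\e)$ and $(1+\e,\e)$. By \eqref{c1} and \eqref{c2} with $\tau=1+\e$, neither of these two functionals is larger at $(\alpha,\beta)$ than at the point $v\gamma(\e)+u\gamma^*(\e)=(\e v/\delta,\e u/\delta)\in\KK$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\delta\le\frac12$, normalize $T$ to have total weight $1$ and apply Lemma \ref{real} with $p=w_1$. So let $\delta>\frac12$. We first note that
\begin{equation}\label{Delta}
\Delta=\max_{0<x\le\e}\frac{k-l\e/x}{1+\sigma(\delta+x)}\in[0,k).
\end{equation}
This is clear if $k=l$ or $\sigma=0$. Otherwise, the ratio is at least $c>0$ exactly when
$$c\sigma x^2+\big(c(1+\sigma\delta)-k\big)x+l\e\le0,$$
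so its positive part is unimodal on $(0,\infty)$. Its logarithmic derivative at $x=\e$ equals $\frac{l}{(k-l)\e}-\frac{\sigma}{1+\sigma}$. If this number is nonnegative, the maximum in \eqref{Delta} is attained at $\e$. If not, the maximum is the value $c$ for which the quadratic has a positive double root, that is, $k-c(1+\sigma\delta)=2\sqrt{cl\sigma\e}$. These two cases give the two formulas for $\Delta$.

Now let $X\in\CC$. Apply Theorem \ref{prior} with $\alpha=\PP(E_{k,l}\cap A)$ and $\beta=\PP(E_{k,l}\cap A^c)$, and put $s=\alpha+\beta$. Since $ku+lv=n-ms$, the upper bound in \eqref{eq-main} amounts to
\begin{equation}\label{goal}
\frac\e\delta(ku+lv)\ge(k-\Delta)s.
\end{equation}
Put $b=s-\e u/\delta$. If $b\le0$, then \eqref{goal} is obvious, so let $b>0$. Adding \eqref{c1} and \eqref{c2} for $\tau=1+\e$ gives $b\le\e v/\delta$, and hence $x=\delta b/v$ belongs to $(0,\e]$. For $\tau=\delta+2x$, condition \eqref{c1} reads $\alpha\ge(\delta+x)b$. Moreover, $p\ge\alpha$ implies $\e u/\delta\ge\sigma\alpha$. Therefore $s\ge b(1+\sigma(\delta+x))$, and \eqref{Delta} yields
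$$\frac\e\delta(ku+lv)=ks-b\Big(k-\frac{l\e}{x}\Big)\ge(k-\Delta)s.$$

To see that the bound is attained, let $s$ be the right-hand side of \eqref{eq-main} and let $x$ be the maximizer in \eqref{Delta}. Set $b=s/(1+\sigma(\delta+x))$ and $p=(\delta+x)b$, and consider the scheme
$$\frac{\delta b}{x}\,S(x)+\frac{\delta\sigma p}{\e}\,S'(\e).$$
It has $w_1=p$, $w_1+w_0=b+\sigma p=s\le1$ and $|N_1|=mp+(n-m)p=np$. Furthermore,
$$|N_0|+|N_1|=ms+\frac{l\delta b}{x}+\frac{k\delta}{\e}(s-b)=ms+\frac\delta\e(k-\Delta)s\le n.$$
Lemma \ref{real} gives a coherent vector with $\PP(E_{k,l})\ge s$.
\end{proof}

\section{The contradiction graph}

In this section $\delta>\frac12$ and $\rho(x)=x/(1-x)$. We begin with the expression appearing in \eqref{psi}. For $\kappa>0$, $M\ge1$ and $x\in(0,\e]$, let
$$\chi_M(\kappa,x)=\frac1x+\kappa\,\frac{1-(\e-x)M}{\delta+x}=\frac1x+\kappa M-\frac{\kappa(M-1)}{\delta+x}.$$
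The derivative in $x$ has the sign of $\kappa(M-1)-(1+\delta/x)^2$. Thus the minimum over $x$ is attained at a unique point $\xi(\kappa)$, which is a nonincreasing function of $\kappa$, and
\begin{equation}\label{chi}
\min_x\chi_M(\kappa,x)=\begin{cases}
\e^{-1}+\kappa&\text{if }\kappa(M-1)\le\e^{-2},\\
\kappa M-\delta^{-1}\big(\sqrt{\kappa(M-1)}-1\big)^2&\text{otherwise.}
\end{cases}
\end{equation}
This is a $C^1$ function of $M$, with derivative $-\kappa\rho(\e-\xi(\kappa))$. Put $\varphi_M(\kappa)=M\wedge\min_x\chi_M(\kappa,x)$, so that $\psi_M(k,l)=l\varphi_M(k/l)$. We have $\varphi_M(\kappa)=M$ for $M$ close to $1$, and $\varphi_M(\kappa)\to-\infty$ as $M\to\infty$. Hence the maximum defining $\Lambda$ is positive and is attained at some $M>1$.

Here is the counterpart of Lemma \ref{bell1}. Its proof is also deferred to Section 4.

\begin{lemma}\label{bell2}
For every $M\ge1$ there are bounded Borel functions $W,R:[0,\e]\to[0,\infty)$ such that $xW(x)+(1-x)R(x)=1$ for all $x$, and
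$$W(x)+\kappa R(y)\ge\varphi_M(\kappa)\qquad\text{whenever }\kappa>0\text{ and }x+y\le\e.$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{graph}]
\emph{The upper bound.} Let $M$ be a maximizer in \eqref{psi}. Define $f_1(z)=W(z)$ for $z\le\e$, $f_1(z)=R(1-z)$ for $z\ge\delta$ and $f_1(z)=1$ otherwise, and put $f_0(z)=f_1(1-z)$. These functions are nonnegative and \eqref{dual} holds with $c=1$. By Markov's inequality, it suffices to show that $\sum_if_\omega(X_i)\ge\Lambda$ on $E_\HH$. As $X$ and $1-X$ have the same contradiction graph, we may assume $\omega=1$.

Fix a copy of a member of $\HH$ in $\Gamma$ and discard the other experts. Let $x_1<\dots<x_q$ be the distinct remaining opinions in $[0,\e]$. Let $L_b$ be the set of experts with opinion $x_b$, and let $K_b$ be the set of those $i$ for which $b$ is the largest index with $X_i\ge x_b+\delta$. Since the copy has no isolated vertices, these sets cover it and $K_q\ne\emptyset$. Their sizes define a sequence $\pi$, in which we temporarily allow $k_b=0$, and the copy is a spanning subgraph of $G_\pi$. Furthermore,
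\begin{equation}\label{sum}
\sum_if_1(X_i)\ge\sum_{b=1}^ql_b\big(W(x_b)+\kappa_b\bar R(x_b)\big),\qquad\text{where }\ \kappa_b=\frac{k_b}{l_b},\quad\bar R(x)=\inf_{0\le y\le\e-x}R(y).
\end{equation}

We now pool adjacent violators, as in isotonic regression \cite{Ayer}. Suppose that $\kappa_b\le\kappa_{b+1}$. Put $\eta=W(x_b)-W(x_{b+1})$ and $\zeta=\bar R(x_{b+1})-\bar R(x_b)\ge0$. Replacing $x_{b+1}$ by $x_b$ changes the right-hand side of \eqref{sum} by $l_{b+1}(\eta-\kappa_{b+1}\zeta)$, while replacing $x_b$ by $x_{b+1}$ changes it by $l_b(\kappa_b\zeta-\eta)$. At least one of these changes is nonpositive. We make such a change and merge the two pairs into $(k_b+k_{b+1},l_b+l_{b+1})$; this only adds edges to $G_\pi$. After finitely many steps the ratios are strictly decreasing. The last of them is positive, so $\pi\in\Pi$. By Lemma \ref{bell2}, the right-hand side of \eqref{sum} is then at least $\sum_b\psi_M(k_b,l_b)\ge\Lambda$.

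\smallskip
\emph{Sharpness.} In each of the two cases we will construct a balanced scheme with
\begin{equation}\label{target}
w_0=w_1=1,\qquad|N_0|=|N_1|=\Lambda,
\end{equation}
in which every row, completed as in Lemma \ref{real}, forces $E_\HH$. It then suffices to multiply the scheme by $\frac12(\frac n\Lambda\wedge1)$ and to apply that lemma with $p=\frac12$.

\smallskip
\emph{Case (a).} Here $\Pi$ consists of the single pairs $(k,l)$ for which the complete bipartite graph with sides of sizes $k$ and $l$ belongs to $\HH$. Choose $(k_0,l_0)\in\Pi$ with $l_0$ minimal. The function maximized in \eqref{psi} is the minimum of $l_0M$ and a continuous nonincreasing function which exceeds $l_0$ at $M=1$. Its maximum is attained where the two meet. Hence there are $(k,l)\in\Pi$, $x\in(0,\e]$ and $y=\e-x$ such that
$$\Lambda(1+r)=\frac lx+\frac{k}{1-y},\qquad\text{where }\ r=\frac{k\rho(y)}{l_0}.$$
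Take a row in state $1$, of weight $1$, with $l$ copies of $x$ and $k$ copies of $1-y$. Take also a row in state $0$, of weight $r$, with $l_0$ copies of $1-y$, and let $\lambda_0$ be the mass $l/\rho(x)$ at $x$. This scheme is balanced, with total weight $1+r$ and total mass $\Lambda(1+r)$. Adding its mirror image and dividing by $1+r$, we get \eqref{target}. The first row forces $E_\HH$. So does the second, because its $n-l_0\ge k_0$ vacant places are filled with $x$ or $0$. The mirror rows are handled symmetrically.

\smallskip
\emph{Case (b).} In $G_\pi$ the vertices of $K_1$ have neighbors only in $L_1$. Hence $k_1\le dl_1$ for $\pi\in\Pi$, and all the ratios $\kappa_b=k_b/l_b$ are at most $d$. The assumption says that $d\le(2-\e)/\e=1/\rho(\e/2)$.

A \emph{marking} of $\pi$ assigns to each pair either type I and the value $l_bM$, or type II and the value $l_b\min_x\chi_M(\kappa_b,x)$. The function maximized in \eqref{psi} is the minimum of finitely many $C^1$ functions of $M$, namely the total values of the marked sequences. Fix a maximizer $M>1$. Among the marked sequences of total value $\Lambda$ at $M$, one has a nonnegative derivative and one has a nonpositive derivative. We can therefore choose one or two of them, with positive weights summing to $1$, so that the weighted derivative vanishes.

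From now on, the indices $a,b,c$ run over the pairs of the chosen sequences, and $t_b$ is the weight of the sequence containing $b$. By minimality, the value assigned to each pair $b$ equals $\psi_M(k_b,l_b)$. For $b$ of type II, put $x_b=\xi(\kappa_b)$ and $y_b=\e-x_b$. The vanishing of the derivative, and then the equality of the weighted value and $\Lambda$, give
\begin{equation}\label{stat}
\sum_{b\in\mathrm I}t_bl_b=\sum_{c\in\mathrm{II}}t_ck_c\rho(y_c),\qquad
\Lambda=\sum_{c\in\mathrm{II}}t_c\Big(\frac{l_c}{x_c}+\frac{k_c}{1-y_c}\Big).
\end{equation}

Suppose that some pair $b$ has type I. Then $M\le\chi_M(\kappa_b,\e/2)$, which forces $M\le2/\e$. For $\kappa\le d$ we obtain $\kappa(M-1)\le((2-\e)/\e)^2=(1+2\delta/\e)^2$. Thus $\xi(\kappa)\ge\e/2$, with strict inequality if $\kappa<d$. In particular, $y_c\le\e/2\le x_c$ and $y_cM\le1$ for all $c$ of type II.

Moreover, in each sequence the pairs of type I precede those of type II. Indeed, if $\kappa_a>\kappa_b$, where $a$ has type II and $b$ has type I, then
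$$M\le\min_x\chi_M(\kappa_b,x)\le\chi_M(\kappa_b,x_a)\le\chi_M(\kappa_a,x_a)\le M.$$
Equality throughout gives $y_aM=1$ and $\xi(\kappa_b)=x_a=\e/2$, which is impossible since $\kappa_b<d$.

Let $(\theta_c)_{c\in\mathrm{II}}$ be the probability vector proportional to $(t_ck_c\rho(y_c))_{c\in\mathrm{II}}$. If there are no pairs of type I, then all $y_c$ vanish by \eqref{stat}, and we take any probability vector. For each chosen sequence $\pi$, of weight $t$, and each $c\in\mathrm{II}$, form a row in state $1$ with weight $t\theta_c$ as follows:
\begin{itemize}
\item[$\cdot$] a pair $b$ of $\pi$ of type I contributes $l_b$ copies of $y_c$ and $k_b$ copies of $y_c+\delta=1-x_c$;
\item[$\cdot$] a pair $b$ of $\pi$ of type II contributes $l_b$ copies of $x_b$ and $k_b$ copies of $x_b+\delta=1-y_b$.
\end{itemize}
The lower entries are nondecreasing along $\pi$, so the contradiction graph of the row contains $G_\pi$. Add the mirror images of all these rows; then $w_0=w_1=1$.

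By symmetry, it is enough to arrange the balance on $[0,\e]$. The entries in this interval split into contributions indexed by $c\in\mathrm{II}$. At $y_c$ we have the mass $\theta_c\sum_{b\in\mathrm I}t_bl_b=t_ck_c\rho(y_c)$ in state $1$ and the mass $t_ck_c$ in state $0$, and these are balanced. At $x_c$ we have the mass $t_cl_c$ in state $1$, while the mass in state $0$ is
$$\theta_c\sum_{b\in\mathrm I}t_bk_b\le d\,t_ck_c\rho(y_c)\le d^2t_cl_c\rho(y_c)\le\frac{t_cl_c}{\rho(x_c)}.$$
The last step uses $\rho(x_c)\rho(y_c)=x_cy_c/(\delta+x_cy_c)\le\rho(\e/2)^2\le d^{-2}$. We put the missing mass into $\lambda_0$ at $x_c$, and symmetrically into $\lambda_1$ at $1-x_c$. The scheme is now balanced. By \eqref{stat}, the measure $N_0+N_1$ gives mass $\Lambda$ to $[0,\e]$, and \eqref{target} follows by symmetry.
\end{proof}

\begin{exe}\label{ex1}
If $\HH$ consists of the matching with $j\le n/2$ edges, then $d=1$ and $\Pi$ contains only the single pair $(j,j)$. We always have $\psi_M(k,l)\le l/\e+k$, and for $k=l$ equality holds at $M=1+\e^{-2}$. So, for all $\delta>\frac12$, the largest probability of $j$ disjoint contradictory pairs is
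$$\frac{n(1-\delta)}{j(2-\delta)}\wedge1.$$
\end{exe}

\begin{exe}
Suppose that $d\e\le\frac12$ and take $M=1+1/(d\e^2)$. Then $M\ge\e^{-1}+d$, and \eqref{chi} gives $\psi_M(k,l)=l/\e+k$ whenever $k\le dl$. Hence $\Lambda$ is the minimum of $l/\e+k$ over the sizes $(k,l)$ of bipartitions of members of $\HH$. In particular, if $1\le J\le n^2/4$ and $\e\min\{J,n-1\}\le\frac12$, then
$$\max_{X\in\CC}\PP(\text{at least $J$ pairs are contradictory})=\frac{n\e}{\min\{l+k\e:\ kl\ge J,\ k+l\le n\}}\wedge1,$$
where $k,l$ range over positive integers.
\end{exe}

\begin{exe}\label{ex3}
Some assumption is needed for the sharpness in Theorem \ref{graph}. Let $\delta=\frac34$, $j=1000$ and $n=3j+1$. Let $\HH$ consist of one graph, the disjoint union of $j$ edges and a star with $j$ leaves. By Example \ref{ex1}, we have $\PP(E_\HH)\le n/(5j+5)<1$. On the other hand, $((j,1),(j,j))\in\Pi$. For $M\le\frac92$, the corresponding sum in \eqref{psi} is at most $\frac92(j+1)$. For $M\ge\frac92$ it is at most $5j$, since $\psi_M(j,j)\le5j$ and the choice $x=1/100$ shows that $\psi_M(j,1)<0$. Thus $\Lambda\le5j$, and the bound $\frac n\Lambda\wedge1$ is not sharp.
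\end{exe}

\section{Proofs of Lemmas \ref{bell1} and \ref{bell2}}

We first indicate where the functions of Lemma \ref{bell1} come from. Requiring equality in (iii) at $z'=z+\delta$ in both states, and using (i), we get $-lf_0(z)=z(\tau-\delta-z)/\delta$. This corresponds to the alternating sequences of \cite[Section 3]{CO}. Here, however, the resulting expression is not monotone, so to handle $z'>z+\delta$ we pass to its least nondecreasing majorant.

\begin{proof}[Proof of Lemma \ref{bell1}]
Put
$$V(x)=\frac{a^2-(a-x)_+^2}{\delta}\quad(x\ge0),\qquad U(z)=\frac{1-z}{z}\big(\tau+V(z-\delta)\big)\quad(\delta\le z\le1),$$
and interpret $V(x)/x$ at $x=0$ as $2a/\delta$. The function $V$ is nondecreasing, with $0\le V\le a^2/\delta$, and
\begin{equation}\label{V}
\delta\,\frac{V(x)}{x}\ge2a-x\ge\tau-\delta-x.
\end{equation}
The function $U$ is continuous and nonincreasing. Indeed, it equals $(1-z)(\tau+\delta-z)/\delta$ for $\delta\le z<\delta+a$, and it is a nonnegative multiple of $(1-z)/z$ for $z\ge\delta+a$. Define
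$$\big(f_0(z),f_1(z)\big)=\begin{cases}
\dfrac1l\Big(-V(z),\ (1-z)\dfrac{V(z)}{z}\Big)&\text{if }z<\delta,\\[2ex]
\dfrac1k\Big(\tau+V(z-\delta),\ -U(z)\Big)&\text{if }z\ge\delta.
\end{cases}$$
Property (i) is immediate, and (ii) follows from $V\le a^2/\delta$ and $U\le U(\delta)=\e\tau/\delta$.

To check (iii), let $z'\ge z+\delta$. We have $lf_0(z)\ge-V(z)\ge-V(z'-\delta)$, which settles the case $\omega=0$. Let $\omega=1$. If $z<\delta$, then the monotonicity of $U$ and \eqref{V} give
$$lf_1(z)+kf_1(z')-(\tau-1)\ge(1-z)\frac{V(z)}{z}-U(z+\delta)-(\tau-1)=\frac{\delta V(z)/z-(\tau-\delta-z)}{z+\delta}\ge0.$$
If $z\ge\delta$, then $z'\ge2\delta$, and so $\delta\le\frac12$. In this case
$$lf_1(z)+kf_1(z')\ge-\frac lkU(\delta)-U(2\delta)\ge-\frac{l\e\tau}{k\delta}-\frac{1-2\delta}{2\delta}\Big(\tau+\frac{a^2}{\delta}\Big)\ge\tau-1.$$
The last inequality says that the left-hand side of \eqref{tau} is at most $2\delta^2$, which is true because $\tau\le\tau_{k,l}$.
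\end{proof}

For the second lemma no explicit formula is needed. We use the Knaster--Tarski theorem \cite{Tarski}: an order-preserving map of a complete lattice into itself has a fixed point.

\begin{proof}[Proof of Lemma \ref{bell2}]
The nonincreasing functions $W:[0,\e]\to[1,M]$, ordered pointwise, form a complete lattice. For such a function put
$$R_W(y)=\frac{1-yW(y)}{1-y},\qquad
(\mathcal BW)(x)=\max\Big\{1,\ \sup_{\kappa>0,\ 0\le y\le\e-x}\big(\varphi_M(\kappa)-\kappa R_W(y)_+\big)\Big\}.$$
Since $\varphi_M\le M$, the Bellman operator $\mathcal B$ maps the lattice into itself. It preserves the order, so it has a fixed point $W$. Set $R=R_W$. Both functions are bounded and Borel, and all the required properties will follow once we show that $R\ge0$.

Let $x\in(0,\e]$ and $0\le y\le\e-x$. As $W\le M$ and $M\ge1$,
$$R(y)_+\ge\frac{1-yM}{1-y}\ge\frac{1-(\e-x)M}{\delta+x}.$$
Together with $\varphi_M(\kappa)\le\chi_M(\kappa,x)$, this yields $\varphi_M(\kappa)-\kappa R(y)_+\le1/x$ for every $\kappa>0$. Therefore $W(x)=(\mathcal BW)(x)\le1/x$, that is, $R(x)\ge0$. Finally, $R(0)=1$.
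\end{proof}

\end{document}
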